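# A Roberts Theorem for Value Maximizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wilkens, Cavallo, Niazadeh and Taggart characterized truthful mechanisms for value maximizers with one private parameter. For unrestricted valuations they exhibited one truthful family, the transformed greedy mechanisms, and asked for an analogue of Roberts's theorem. We prove one. We determine, up to null sets, all truthful allocation rules for any number $n$ of agents and $m$ of outcomes. The class is strictly larger than the transformed greedy family, and for $m\ge3$ it collapses to that family under unanimity. Using the characterization and a new randomized mechanism, we show that the best welfare approximation ratio of a universally truthful mechanism is $\Theta(\min\{n,\sqrt m\})$.

## 1. Previous results and what is new

A value maximizer seeks the most valuable outcome whose price does not exceed its value. Wilkens, Cavallo, Niazadeh and Taggart [1] characterized truthfulness for such agents in single-parameter domains. For unrestricted valuations they showed that transformed greedy mechanisms are truthful, and that the best welfare guarantee *within this family* is a $1/n$ fraction of the optimum. Their first open question is: "Can we prove a Roberts's theorem for value maximizers?"

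Roberts's theorem [2] says that for quasilinear agents, truthful rules with at least three outcomes in their range are affine maximizers. Ma, Meir and Parkes [3] extended it to certain non-quasilinear utilities. They require utility to be continuous in the payment, which excludes value maximizers.

Other related work concerns auctions.

- Fadaei and Bichler [4] study value maximizers who are indifferent among affordable prices. They prove a tight $1/n$ bound for deterministic revenue in multi-unit auctions. They also give a randomized combinatorial auction whose ratio is of the order of the square root of the number of items.
- Lu, Xu and Zhang [5] give truthful approximate auctions under budget and return-on-spend constraints.
- Zhuang et al. [6] characterize truthful single-item auctions for ROI-constrained utility maximizers.

To my knowledge the question in [1] has remained open. The best randomized welfare guarantee I know of for unrestricted valuations is $\max\{1/n,1/m\}$, obtained from the greedy rule or a uniformly random outcome.

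This paper proves three results.

1. A characterization of all truthful rules on the unrestricted domain (Theorem 1). It needs no assumption of surjectivity, individual rationality or nonnegative payments.
2. Conditions under which the transformed greedy rule is forced, including its lexicographic treatment of indifferences (Theorem 2).
3. A randomized guarantee of $1/(\sqrt m+2)$ for every $n$, and a bound on all universally truthful mechanisms that determines the optimal guarantee up to a constant factor (Theorem 3).

## 2. Model and results

There are $n$ agents and a set $A$ of $m$ outcomes. Agent $i$ has a *type* $v_i\in[0,\infty)^A$. An offer $(a,p)$ of outcome $a$ at price $p$ is *affordable* if $p\le v_i(a)$. Preferences are those of the simple value maximizers of [1]:

- affordable offers beat unaffordable ones;
- affordable offers are ranked by higher value, then by lower price;
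- unaffordable offers are ranked by lower price, then by higher value.

A mechanism consists of an allocation rule $f$, which we assume Borel measurable, and real payments $p_i$. It is *truthful* if, for every $i$ and every $v_{-i}$, truth-telling is an optimal report for Lebesgue-almost every $v_i$. This is the notion DSIC-AE of [1], and it includes all exactly truthful mechanisms. Since it ignores null sets, so does our characterization. Payments are *normal* if $0\le p_i(v)\le v_i(f(v))$ for all $v$.

### The characterization

A set $U\subseteq\mathbb R^n$ is an *up-set* if $s\in U$ and $s'\ge s$ coordinatewise imply $s'\in U$.

A *binary rule* $h$ on $B=\{a,b\}$ is given by a Borel up-set $U$. Put
$$s_i(v)=\begin{cases}v_i(a)&\text{if }v_i(a)\ge v_i(b),\\-v_i(b)&\text{otherwise.}\end{cases}$$
Then $h(v)=a$ if $s(v)\in U$, and $h(v)=b$ otherwise. On a one-element set $B$, the only binary rule is the constant one.

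**Definition.** A *reserve–score rule* is specified by:

- strictly increasing functions $\theta_i:[0,\infty)\to\mathbb R$;
- reserves $r:A\to[0,\infty]$;
- a set $B\subseteq A$ with $1\le|B|\le2$ on which $r=0$, and a binary rule $h$ on $B$.

Agent $i$'s bid on outcome $a$ has *score* $\theta_i(v_i(a))$. It is *eligible* if this score exceeds $r(a)$. If some bid is eligible, the rule chooses the outcome of the highest-scoring eligible bid, breaking ties by a fixed order on bids. Otherwise it chooses $h(v)$.

**Theorem 1.**

1. Every reserve–score rule is truthful with suitable normal payments.
2. The allocation rule of every truthful mechanism equals a reserve–score rule almost everywhere.
3. Normal truthful payments are determined almost everywhere by the allocation rule.

### When the greedy rule is forced

Given strictly increasing $\theta_i:[0,\infty)\to[0,\infty)$, sort the $n$ scores of each outcome in decreasing order. An outcome is *greedy-optimal* if its sorted vector is lexicographically largest. The *transformed greedy rule* picks the first greedy-optimal outcome in a fixed order. The family in [1] also allows outcome-dependent offsets and weakly increasing $\theta_i$.

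**Example: the family of [1] is not complete, even among surjective rules.** Let $n=3$, $m\ge3$, $\theta_i(t)=t-1$ and $r\equiv0$. Let $h$ be majority vote between $a$ and $b$, that is, $U=\{s:\text{at least two }s_i>0\}$. Every outcome is chosen on a set of positive measure.

Each rule in [1] chooses the best of the $m$ pairs $(c,(v_i(c))_i)$ under one fixed strict order $\succ$. Take $x,y,z$ near $(.3,.2,.1)$, $(.2,.1,.3)$, $(.1,.3,.2)$. If such a rule agreed almost everywhere with ours, almost every such triple would give
$$(a,x)\succ(b,y)\succ(a,z)\succ(b,x)\succ(a,y)\succ(b,z)\succ(a,x),$$
which is impossible.

Lebesgue measure does not see types that value two outcomes equally, but the lexicographic comparison matters precisely for such types. So let $\mu$ be the sum, over all partitions of $A$, of Lebesgue measure on the cone of types that are constant on each block. We use three further properties.

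- A mechanism is *tie-truthful* if, for every $i$ and $v_{-i}$, truth-telling is optimal for $\mu$-almost every $v_i$. This implies truthfulness.
- A rule is *unanimous* if, at almost every profile where all agents have the same unique favourite, it chooses that outcome.
- A rule is *responsive* if for all $i$, $a$ and $t>0$ there is $\delta>0$ such that $a$ is chosen whenever $v_i(a)\ge t$ and the other $nm-1$ values are below $\delta$.

Any rule that always obtains a fixed positive fraction of the optimal welfare is responsive.

**Theorem 2.**

1. Every transformed greedy rule is unanimous, and is tie-truthful with normal payments. It is responsive if $\theta_i(0+)=0$ for all $i$.
2. If $m\ge3$, every truthful unanimous rule equals a transformed greedy rule almost everywhere.
3. If $m\ge3$ and a mechanism is tie-truthful and responsive, there are strictly increasing $\theta_i$ with $\theta_i(0+)=0$ such that $f(v)$ is greedy-optimal for $\mu^n$-almost every $v$.

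### Welfare

Let $\mathrm{SW}(a)=\sum_iv_i(a)$ and $\mathrm{OPT}=\max_a\mathrm{SW}(a)$. A mechanism has *guarantee* $\alpha$ if its expected welfare is at least $\alpha\,\mathrm{OPT}$ at every profile. A *universally truthful* mechanism is a random choice of a truthful mechanism, with the outcome jointly measurable in the coins and the profile. Its coins can be announced before bidding, so no assumption about preferences over lotteries is needed.

**Theorem 3.** Let $m\ge3$.

1. The best guarantee of a deterministic truthful mechanism is exactly $1/n$.
2. The supremum $\gamma(n,m)$ of the guarantees of universally truthful mechanisms satisfies
$$\max\Big\{\frac1n,\frac1{\sqrt m+2}\Big\}\le\gamma(n,m)\le\frac1n+\frac2{\sqrt{em}}+O\Big(\frac1m\Big),$$
with an absolute implied constant.

Both upper bounds hold even if the guarantee is required only almost everywhere.

Thus $\gamma\sim1/n$ when $m/n^2\to\infty$. When $m\to\infty$ and $n/\sqrt m\to\infty$, the two bounds differ asymptotically by a factor $2/\sqrt e<1.22$. Part 1 is the counterpart in this model of the auction bound in [4].

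### Tools

We use two classical theorems.

**Gibbard–Satterthwaite [7].** Let $g$ map profiles of strict rankings of $A$ to $A$, and suppose no agent can ever gain by misreporting her ranking. If the range of $g$ has at least three elements, then $g$ always selects one fixed agent's favourite element of the range.

**Product Ramsey theorem [8, §5.1].** Let $Z_1,\dots,Z_n$ be infinite sets. Colour the tuples $(C_1,\dots,C_n)$ of $m$-element subsets $C_i\subseteq Z_i$ with finitely many colours. Then there are $2m$-element sets $Y_i\subseteq Z_i$ such that all tuples with $C_i\subseteq Y_i$ have the same colour.

Using Ramsey's theorem to make a procedure depend only on the order of its inputs is an idea familiar from Yao [9]. The passage to scores in Section 4.3 is similar in spirit to Mishra and Quadir's characterization of non-bossy single-object auctions [10].

## 3. Thresholds and sufficiency

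The first lemma is a taxation principle.

**Lemma 4.** In a truthful mechanism, for every $i$ and $v_{-i}$ there are thresholds $\tau=\tau_i(\cdot\,;v_{-i})\in[0,\infty]^A$ with $\min\tau=0$ such that the following hold for almost every $v_i$.

- **(T1)** $f(v)$ belongs to the set $\{a:v_i(a)>\tau(a)\}$ and maximizes $v_i$ over it.
- **(T2)** No outcome $a$ has $v_i(a)=v_i(f(v))$ and $\tau(a)<\tau(f(v))$.

If the mechanism is tie-truthful, these hold for $\mu$-almost every $v_i$. The thresholds are determined by $f$ and are Borel in $v_{-i}$. If payments are normal, then $p_i(v)=\tau(f(v))$ for almost every $v_i$.

*Proof.* Consider the offers that $i$ can obtain by varying her report. Let $\pi(a)$ be the infimum of the prices of $a$, with $\pi(a)=\infty$ if $a$ is not offered. Let $p_0=\min_a\pi(a)$, and let $C$ be the set of outcomes offered at price exactly $p_0$. Put $\tau=0$ on $C$ and $\tau=\max\{\pi,0\}$ elsewhere.

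Take a positive type $v_i$ for which truth-telling is optimal and $v_i(a)\ne\pi(a)$ for all $a$. The outcomes with an affordable offer form $E=\{a:v_i(a)>\pi(a)\}$, and the set in (T1) is $E\cup C$.

If $E\neq\emptyset$, then $f(v)$ maximizes $v_i$ over $E$, and each $c\in C\setminus E$ has $v_i(c)<p_0<v_i(f(v))$. If $E=\emptyset$, the optimal offer is a cheapest one, so $f(v)$ lies in $C$ and maximizes $v_i$ there. This proves (T1). Applying (T1) to arbitrarily small types gives $\min\tau=0$.

If $\tau(a)<\tau(b)$, then $b\notin C$, and either $a\in C$ or $\pi(a)<\pi(b)$. In both cases every offer of $b$ is undercut by an offer of $a$. This proves (T2).

By (T1), $\tau(a)<t$ holds exactly when $\{v_i:v_i(a)<t,\ f(v)=a\}$ has positive measure. For the forward direction, use types with $a$ on top. So $\tau$ is determined by $f$, and it is Borel by Tonelli's theorem.

With normal payments, $p_0=0$ and $\tau=\pi$. An optimal report obtaining $a$ pays $\pi(a)$. ∎

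This proves Theorem 1(3). We also use the following converse.

> **Criterion.** Suppose that for every $i$ and $v_{-i}$ there is $\tau\in[0,\infty]^A$ with $v_i(f(v))\ge\tau(f(v))$ for all $v_i$. Charge $\tau(f(v))$. These payments are normal. Truth-telling is optimal for every type that satisfies (T1), (T2) and $v_i(a)\ne\tau(a)$ for all $a$.

Indeed, every offer then has the form $(a,\tau(a))$, and (T1) and (T2) say that the truthful offer is a best affordable one. Note that (T2) is vacuous for injective types, which have full Lebesgue measure.

For strictly increasing $\theta$, write $\theta^{-1}(y)=\inf\{t\ge0:\theta(t)>y\}$, with $\inf\emptyset=\infty$. Then $t>\theta^{-1}(y)$ implies $\theta(t)>y$, and $t<\theta^{-1}(y)$ implies $\theta(t)<y$.

**Proof of Theorem 1(1).** Fix $i$ and $v_{-i}$. When checking (T1), we take $v_i$ positive and injective, with no value equal to any of the finitely many thresholds defined below.

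*Case 1: another agent has an eligible bid.* Let the best such bid be on $d$, with score $y>r(d)$. Put $\tau(d)=0$, and $\tau(a)=\theta_i^{-1}(\max\{y,r(a)\})$ for $a\ne d$. An outcome $a\neq d$ can win only through $i$'s bid, which requires $v_i(a)\ge\tau(a)$.

If no $a\neq d$ has $v_i(a)>\tau(a)$, then $d$ wins. Otherwise let $a$ be the most valuable such outcome. It wins unless $v_i(d)>v_i(a)$. In that case $i$'s bid on $d$ scores above $y>r(d)$, so it is eligible and wins. This gives (T1).

*Case 2: no other agent has an eligible bid.* We first define thresholds $\sigma$ for $h$, with $\sigma=\infty$ off $B$. If $|B|=1$, put $\sigma=0$ on $B$. If $B=\{a,b\}$, put
$$\kappa=\inf\{t:(t,s_{-i})\in U\},\qquad\sigma(a)=\max\{\kappa,0\},\qquad\sigma(b)=\max\{-\kappa,0\}.$$
We have $h=a$ when $s_i>\kappa$ and $h=b$ when $s_i<\kappa$. Hence $h$ satisfies (T1) with thresholds $\sigma$, and $v_i(h(v))\ge\sigma(h(v))$ always holds.

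Put $\tau(c)=\min\{\sigma(c),\theta_i^{-1}(r(c))\}$. Then $v_i(f(v))\ge\tau(f(v))$ always holds. If $i$ has no eligible bid, (T1) is inherited from $h$.

Otherwise her most valuable eligible outcome $c$ wins. A more valuable outcome $c'$ with $v_i(c')>\tau(c')$ would be ineligible, so it would satisfy $v_i(c')>\sigma(c')$ and lie in $B$. But then its score exceeds $\theta_i(v_i(c))>0=r(c')$, so it is eligible after all. This contradiction gives (T1), and the criterion applies. ∎

## 4. Necessity: proof of Theorem 1(2)

Fix a truthful mechanism. We pass to a countable grid on which (T1) has no exceptions. There we find local dictators and assemble them into scores and reserves. Finally we return to the continuum.

### 4.1 A grid without exceptions

Let $N$ be the set of profiles where (T1) fails for some agent. By Lemma 4 and Fubini's theorem, $N$ is a Borel null set. For sets $X_i\subset(0,\infty)$, let $D(X)$ be the set of profiles in which each $v_i$ is an injection $A\to X_i$.

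Let each $X_i$ be an infinite sequence of independent exponential random variables. Let $v$ be an independent profile with independent exponential coordinates. Write $X\cup v$ for $(X_i\cup v_i(A))_i$. Each of the countably many profiles in $D(X\cup v)$ has a density, so almost surely none lies in $N$. By Fubini we can fix countable dense sets $X_i$ such that
$$D(X\cup v)\cap N=\emptyset\quad\text{for almost every }v.\tag{1}$$
Put $D=D(X)$, which is then disjoint from $N$. We call its elements *grid profiles*.

**Lemma 5.** The following hold for profiles $u,w$ in any domain $D(X')$ disjoint from $N$.

- **(a)** Suppose $u,w$ differ only in agent $i$, $f(u)=b$ and $w_i(b)\ge u_i(b)$. Then $w_i(f(w))\ge w_i(b)$.
- **(b) Monotonicity.** Suppose $f(u)=a$, and for all $i$ and all $b\neq a$,
$$w_i(a)\ge u_i(a),\qquad w_i(b)\le\max\{u_i(b),w_i(a)\}.$$
Then $f(w)=a$.
- **(c)** Suppose $u,w$ differ only in agent $i$, and $u_i,w_i$ agree at $f(u)$ and at $f(w)$. Then $f(u)=f(w)$.

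*Proof.* For (a), we have $w_i(b)\ge u_i(b)>\tau(b)$, so (T1) applies.

For (b), change one agent $i$ at a time, and suppose the outcome changes to $b\ne a$. By (a) and injectivity, $w_i(b)>w_i(a)$. Hence $u_i(b)\ge w_i(b)>w_i(a)\ge u_i(a)$. But (a) with $u$ and $w$ exchanged gives $u_i(a)\ge u_i(b)$, a contradiction.

For (c), apply (a) in both directions and use injectivity. ∎

### 4.2 Local dictators

A *level* is a point $x\in(0,\infty)^n$. Write $u<x$ if $u_i(a)<x_i$ for all $i$ and $a$. Define
$$R(x)=\{f(u):u\in D,\ u<x\},\qquad H=\{x:|R(x)|\ge3\}.$$
The set $R(x)$ is nonempty and nondecreasing in $x$. Also $R(x)\subseteq R(x')$ for all $x'$ close enough to $x$. So $H$ is open and closed upwards.

By monotonicity, lowering all other values below those of the chosen outcome does not change that outcome. Hence
$$u\in D,\quad f(u)=a,\quad u_i(a)<x_i\ \text{ for all }i\quad\Longrightarrow\quad a\in R(x).\tag{2}$$

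Say that agent $j$ *controls* $x\in H$ if there is $t<x_j$ with the following property: $f(u)=a$ for every grid profile $u<x$ in which $j$'s favourite $a$ lies in $R(x)$ and has $u_j(a)>t$.

At most one agent controls $x$, since two controllers could be given different favourites in $R(x)$. If $j$ controls $x$, then lowering the coordinates other than $x_j$ preserves both $R$ and her control, because she can still obtain every outcome in $R(x)$.

Let $W_j$ be the set of levels having a neighbourhood on which $R$ is constant and $j$ controls every point. The sets $W_j$ are open and pairwise disjoint. Put $W=\bigcup_jW_j$. Translating a small neighbourhood gives
$$x\in W_j,\quad x'_j=x_j,\quad x'_{-j}\le x_{-j}\quad\Longrightarrow\quad x'\in W_j\ \text{ and }\ R(x')=R(x).\tag{3}$$

**Lemma 6.** $W$ is dense in $H$.

*Proof.* Take a nonempty open subset of $H$. Around a point of it where $|R|$ is largest, there is an open box $I=\prod_iI_i$ on which $R$ is constant, say equal to $R_0$.

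A tuple of $m$-element sets $C_i\subset X_i\cap I_i$ defines a voting rule: assign the values in $C_i$ to the outcomes according to agent $i$'s ranking, and apply $f$. Colour the tuple by this voting rule. The product Ramsey theorem gives $2m$-element sets $Y_i\subset X_i\cap I_i$ and a single voting rule $g$ such that, on $D(Y)$, $f$ is $g$ applied to the agents' rankings.

The rule $g$ cannot be manipulated. To see this, realize an agent's true ranking with the upper $m$ elements of $Y_i$, realize her lie with the lower $m$ elements, and apply Lemma 5(a).

The range of $g$ is contained in $R_0$, because $I$ contains a level above all the $Y_i$. The box $I$ also contains a level below all the $Y_i$. By monotonicity, each $a\in R_0$ is therefore chosen on $D(Y)$ when everyone ranks it first. So the range is exactly $R_0$. By Gibbard–Satterthwaite, some agent $j$ is a dictator on $R_0$.

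Let $y_i=\max Y_i$. We claim that $j$ controls every $x\in I$ with $x_j>y_j$ and $x_i<y_i$ for $i\ne j$, with $t=y_j$. These levels form a nonempty open set, so the claim proves the lemma.

Let $u<x$ be a grid profile in which $j$'s favourite is $a\in R_0$, with $u_j(a)>y_j$. Take an injection $w_j:A\to Y_j$ with $a$ on top, and let $b=f(w_j,u_{-j})$. For each $i\ne j$, replace $u_i$ by an injection into $Y_i$ that gives $b$ the value $y_i$. By monotonicity the outcome is still $b$. Since $j$ is the dictator, $b=a$. Thus $f(w_j,u_{-j})=a$, and monotonicity gives $f(u)=a$. ∎

### 4.3 Scores

Let $\varphi(t)=t/(1+t)$ and $t_j=\inf\{x_j:x\in W_j\}\in[0,\infty]$. Define
$$\theta_j(t)=\begin{cases}\varphi(t)-1&\text{if }t\le t_j,\\[2pt]\varphi(t)+\sup\big\{\sum_{i\ne j}\varphi(x_i):x\in W_j,\ x_j\le t\big\}&\text{if }t>t_j.\end{cases}$$
This function is strictly increasing. It is negative for $t\le t_j$ and positive for $t>t_j$. Put $\Theta(x)=\max_i\theta_i(x_i)$.

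**Lemma 7.**

- **(a)** $H=\{x:\Theta(x)>0\}$.
- **(b)** If $x\in W_j$, then $\theta_j(x_j)>\theta_i(x_i)$ for all $i\ne j$.
- **(c)** If $x\in W$ and $y$ is any level with $\Theta(y)<\Theta(x)$, then $R(y)\subseteq R(x)$.

*Proof.* (a) If $x_j>t_j$ for some $j$, then by (3) some point of $W_j$ lies below $x$, so $x\in H$. Conversely, if $x\in H$, Lemma 6 gives a point of some $W_j$ strictly below $x$ in every coordinate. Then $x_j>t_j$.

(b) It suffices to prove that $\theta_j(t)\ge\theta_i(x_i)$ for all $x\in W_j$ and all $t>x_j$. Indeed, $W_j$ is open, so we can apply this with a slightly smaller $x_j$ and then use strict monotonicity.

Since $\theta_j(t)>0$, we may assume $x_i>t_i$. Take any $y\in W_i$ with $y_i\le x_i$, and let $z\in H$ be the coordinatewise maximum of $x$ and $y$. By Lemma 6 there are an agent $k$ and points $z^\ell\in W_k$ with $z^\ell\ge z$ and $z^\ell\to z$.

Suppose $z_k=y_k>x_k$. By (3), the points $(z^\ell_k,y_{-k})$ lie in $W_k$. They converge to $y$, which lies in the open set $W_i$. So $k=i$, contradicting $y_i\le x_i$.

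Hence $z_k=x_k$, and the same argument with $x$ in place of $y$ gives $k=j$. For large $\ell$ we have $z_j^\ell\le t$, so
$$\theta_j(t)\ge\varphi(t)+\sum_{q\ne j}\varphi(z_q^\ell)\ge\sum_q\varphi(z_q)\ge\varphi(x_i)+\sum_{q\ne i}\varphi(y_q).$$
Taking the supremum over $y$ gives $\theta_j(t)\ge\theta_i(x_i)$.

(c) Let $x\in W_j$. By (b), $\Theta(x)=\theta_j(x_j)$, and so $y_j<x_j$. For small $\varepsilon>0$, consider the levels $z$ with
$$z_j\in(x_j,x_j+\varepsilon),\qquad z_i\in(y_i-\varepsilon,y_i)\quad(i\ne j).$$
By (a) they form an open subset of $H$, so we can choose such a $z$ in $W$. Agent $j$ has the highest score at $z$, so $z\in W_j$ by (b).

For $\varepsilon$ small enough, $R(y)\subseteq R(y_j,z_{-j})\subseteq R(z)$. Also $(z_j,x_{-j})\in W_j$ and $R(z_j,x_{-j})=R(x)$. Lower both $z$ and $(z_j,x_{-j})$ to their coordinatewise minimum. By (3), $R(z)=R(x)$. ∎

### 4.4 Reserves and the binary rule

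We first define $B$.

- If all $t_i>0$, put $L=\prod_i(0,t_i)$ and $B=\bigcup_{x\in L}R(x)$. The set $L$ is closed under coordinatewise maxima and is disjoint from $H$. Hence $1\le|B|\le2$.
- If some $t_i=0$, let $B$ consist of one element of $\bigcap_xR(x)$. This intersection is nonempty because $A$ is finite and $R$ is nonempty and nondecreasing.

In both cases $B\subseteq R(x)$ for all $x\in W$. In the first case this follows from Lemma 7(c).

Put $r=0$ on $B$, and
$$r(a)=\inf\{\Theta(x):x\in W,\ a\in R(x)\}\in[0,\infty]\qquad(a\notin B).$$
Then
$$x\in W,\quad r(a)<\Theta(x)\quad\Longrightarrow\quad a\in R(x),\tag{4}$$
and for every level $y$,
$$a\in R(y)\setminus B\quad\Longrightarrow\quad r(a)<\Theta(y).\tag{5}$$

Statement (4) follows from Lemma 7(c) and the inclusion $B\subseteq R(x)$. For (5), note that $a\in R(y')$ for all $y'$ slightly below $y$ in every coordinate. If $\Theta(y)<0$, these $y'$ lie in $L$, contradicting $a\notin B$. So $y\in H$, and we can choose $y'\in W$. Then $r(a)\le\Theta(y')<\Theta(y)$.

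If $|B|=1$, let $h$ be constant. Suppose instead that $B=\{a,b\}$. Let $D_0$ consist of the grid profiles in which each agent $i$ has all her values below $t_i$ and has $a,b$, in some order, as her top two outcomes. On $D_0$, $f$ takes values in $B$.

Fix $w\in D_0$ and an agent $i$, and let $\tau=\tau_i(\cdot\,;w_{-i})$. Some outcome has threshold $0$. That outcome is chosen when $i$ reports a grid type below $t_i$ that ranks it first, so it lies in $B$. As $w_i$ varies within $D_0$, (T1) gives:

- if $\tau(b)=0$, then $f=a$ exactly when $s_i>\tau(a)$;
- if $\tau(a)=0$, then $f=b$ exactly when $s_i<-\tau(b)$.

Changing one agent at a time, we see that for $w,w'\in D_0$, the conditions $f(w)=a$ and $s(w')\ge s(w)$ imply $f(w')=a$. Let
$$U=\{s\in\mathbb R^n:s\ge s(w)\text{ for some }w\in D_0\text{ with }f(w)=a\}.$$
This is a Borel up-set, and its binary rule $h$ equals $f$ on $D_0$.

Let $F$ be the reserve–score rule given by $\theta,r,B,h$.

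### 4.5 The rule equals $F$ almost everywhere

Almost every profile $v$ satisfies (1) and the following conditions:

- all values are positive, and $\theta_i$ is continuous at each $v_i(a)$;
- the $nm$ scores are distinct from one another and from all reserves;
- if $|B|=2$, then $s(v)$ is not on the boundary of $U$.

The first two hold almost everywhere because a strictly increasing function is injective and has countably many discontinuities. For the third, the boundary of an up-set meets each line parallel to $(1,\dots,1)$ at most once, so it is null. Its preimage is also null, since $s$ is piecewise a signed coordinate projection.

Fix such a $v$. Choose an open box $Q$ around $v$ on which $h$ is constant and all comparisons among scores and reserves are the same as at $v$. Then $F$ is constant on $Q$. We show that $f(u)=F(v)$ for every $u\in D\cap Q$.

*Removing irrelevant bids.* If no bid is eligible at $u$, let $S=B$. Otherwise let the winning bid be agent $j$'s bid on $a$, and let
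$$S=\{c:r(c)<\theta_j(u_j(a))\}.$$
In either case $B\subseteq S$. No outcome outside $S$ has an eligible bid, since in the second case such a bid would outscore the winner.

As $Q$ is open, for each $c\notin S$ there is a level $x$ with $x_i>u_i(c)$ for all $i$ and $\Theta(x)\le r(c)$. By (2) and (5), $f$ does not choose $c$ at any grid profile that is coordinatewise at most $u$.

One agent at a time, lower the values outside $S$ to grid values below all of that agent's values on $S$. Call the result $w$. The outcome stays in $S$ throughout, so Lemma 5(c) gives $f(w)=f(u)$.

*Case 1: no bid is eligible.* If $|B|=1$, then $f(u)\in B$ and we are done. Otherwise, the scores on $B$ are negative throughout $Q$, so $u_i(c)<t_i$ for all $i$ and all $c\in B$. Hence $w\in D_0$, and $f(w)=h(w)=h(u)=F(v)$.

*Case 2: agent $j$'s bid on $a$ wins.* Every other bid on an outcome in $S$ has a lower score, since a higher-scoring one would be eligible. In particular, $a$ is the favourite of $w_j$.

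Consider the levels $x$ with $x_j$ slightly below $u_j(a)$ and, for $i\ne j$, $x_i$ slightly above $\max_{c\in S}u_i(c)$. They form an open set on which $\theta_j(x_j)$ exceeds $r(a)\ge0$ and every other $\theta_i(x_i)$. By Lemmas 6 and 7, one such $x$ lies in $W_j$. By (4), $a\in R(x)$.

Since $j$ controls $x$ and $w_{-j}<x_{-j}$, some grid type $w_j'$ below $x_j$ has $f(w'_j,w_{-j})=a$. Monotonicity gives $f(w)=a=F(v)$.

*Returning to $v$.* Choose $u\in D\cap Q$ with $u_i(F(v))<v_i(F(v))$ and $u_i(c)>v_i(c)$ for all $i$ and all $c\neq F(v)$. We have shown that $f(u)=F(v)$. By (1), monotonicity holds on $D(X\cup v)$, and it gives $f(v)=F(v)$. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

**Part 1.** Unanimity and responsiveness are immediate from the definition of the rule. For tie-truthfulness, fix $i$ and $v_{-i}$, and put
$$Z_c(K)=\sum_{k\ne i}K^{\theta_k(v_k(c))}.$$
We compare such functions by their eventual order as $K\to\infty$. Choose $d$ maximizing $Z_d$. Let $\lambda(c)$ be the leading exponent of $Z_d-Z_c$, with $\lambda(c)=-\infty$ if this difference vanishes identically.

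The greedy-optimal outcomes are exactly the maximizers of
$$G_c=K^{\theta_i(v_i(c))}-(Z_d-Z_c).$$
Put $\tau(c)=\theta_i^{-1}(\lambda(c))$.

- If $v_i(c)<\tau(c)$, then eventually $G_c<0<G_d$. So the chosen outcome always has value at least its threshold.
- If $v_i(c)>\tau(c)$, then $G_c\sim K^{\theta_i(v_i(c))}$. So (T1) holds whenever no value equals its threshold, which is true $\mu$-almost everywhere.
- If $v_i(a)=v_i(b)$ and $\tau(a)<\tau(b)$, then $\lambda(a)<\lambda(b)$, so eventually $G_a>G_b$. This gives (T2).

The criterion of Section 3 applies.

For parts 2 and 3, let $F$ be the reserve–score rule supplied by Theorem 1. Since $m\ge3$, we can choose $c\notin B$ whose reserve is largest among all outcomes. The rule $F$ can choose $c$ only through an eligible bid.

**Part 2.** By unanimity, for every $\varepsilon>0$ the rule $F$ chooses $c$ at some profile with all values below $\varepsilon$. So $\max_i\theta_i(\varepsilon)>r(c)$ for every $\varepsilon>0$. Hence at every positive profile the highest-scoring bid is eligible. That bid is unique almost everywhere, and there $F$ agrees with the transformed greedy rule with transformations $e^{\theta_i}$.

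**Part 3.** *Normalizing the scores.* Let $\theta^*=\max_k\theta_k(0+)$. Suppose $\theta_i(0+)<\theta^*$ for some $i$, and choose $t>0$ with $\theta_i(2t)<\theta^*$. Fix $a\ne c$.

Consider the positive profiles in which $v_i(c)\in(t,2t)$, all other values are below $\delta$, and every agent other than $i$ prefers $a$ to $c$. Each bid on $c$ is outscored by a bid on $a$, and $r(a)\le r(c)$. So $F$ does not choose $c$. These profiles have positive measure for every $\delta>0$, contradicting responsiveness. Thus $\theta_i(0+)=\theta^*$ for all $i$.

Responsiveness also makes $F$ choose $c$ at profiles with arbitrarily small values, so $r(c)\le\theta^*$. Hence all positive bids are eligible. Subtract $\theta^*$ from the scores and redefine $\theta_i(0)=0$. Now $\theta_i(0+)=0$, and $f$ selects the outcome of the highest-scoring bid Lebesgue-almost everywhere.

*A grid with indifferences.* Let $N'$ be the set of profiles at which one of the following occurs:

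- (T1) or (T2) fails for some agent;
- bids of two different agents have equal scores;
- all types are injective, but $f$ does not select the outcome of the highest-scoring bid.

By Lemma 4 and Fubini, $N'$ is $\mu^n$-null. Draw $X$ as in Section 4.1, and let $D^+$ consist of all profiles of maps $v_i:A\to X_i$, injective or not. Almost surely each $X_i$ is dense and $D^+$ avoids $N'$.

We show that $f$ is then greedy-optimal on all of $D^+$. This suffices, because for each product of cones in the definition of $\mu^n$, one of these random profiles has a positive density on it.

On $D^+$ the greedy optima can be computed in rounds. Start with $T_0=A$. In round $\ell$, take the highest score placed on an outcome of $T_{\ell-1}$ by an agent who has not yet won. Its owner $j_\ell$ wins the round, and $T_\ell$ is her set of favourites in $T_{\ell-1}$. The winning scores strictly decrease, and $T_n$ is the set of greedy optima.

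*A minimal counterexample.* Suppose $b=f(v)$ is eliminated in round $\ell$, where $\ell$ is as small as possible over all $v\in D^+$. Let $k=j_\ell$ and $a\in T_\ell$, so that $v_k(a)>v_k(b)$. We modify the profile one agent at a time.

- Give each agent $i\notin\{j_1,\dots,j_\ell\}$ an injective grid type with $b$ on top, at its old value $v_i(b)$.
- Keep $v_k(a)$ and $v_k(b)$, and make $k$'s other values distinct grid values below $v_k(b)$.

By (T1), each change leaves the outcome at $b$. For agent $k$, this uses that $v_k(a)$ does not exceed her threshold for $a$.

Now $k$'s bid on $a$ outscores every other bid of the agents outside $\{j_1,\dots,j_{\ell-1}\}$, and the first $\ell-1$ rounds are unchanged. If $\ell=1$, all types are injective and the top bid is on $a$. The profile then lies in $N'$, a contradiction.

If $\ell>1$, let $i=j_{\ell-1}$. Since $a,b\in T_{\ell-1}$, we have $v_i(a)=v_i(b)$. Replace $v_i$ by an injective grid type $u_i$ with $b$ on top and $\theta_i(u_i(b))<\theta_k(v_k(a))$. This is possible because $\theta_i(0+)=0$.

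The first $\ell-2$ rounds are unchanged. Agent $k$ now wins round $\ell-1$, leaving only $a$. By the minimality of $\ell$, the outcome is $a$. So (T1) gives
$$\tau_i(a)<u_i(a)<u_i(b)\le\tau_i(b).$$
Against the same reports of the others, the type $v_i$ values $a$ and $b$ equally and receives $b$. This contradicts (T2). ∎

## 6. Proof of Theorem 3

### 6.1 Deterministic mechanisms

As observed in [1], the greedy rule with $\theta_i(t)=t$ obtains welfare at least $\max_{i,a}v_i(a)\ge\mathrm{OPT}/n$.

For the upper bound, by Theorem 1 it suffices to find, for each reserve–score rule, a set of bad profiles of positive measure. Choose $c\notin B$ with the largest reserve, and fix $a\ne c$. Let $v_i(c)\in(1,1+\varepsilon)$ for all $i$, and let $j$ be the first agent with the highest score on $c$. Let $v_j(a)\in(1+\varepsilon,1+2\varepsilon)$, and let all remaining values lie in $(0,\varepsilon)$.

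If any bid on $c$ is eligible, then $j$'s bid on $a$ is eligible and outscores all bids on $c$. So $c$ is not chosen. The welfare is at most $1+(n+2)\varepsilon$, while $\mathrm{OPT}\ge n$. Letting $\varepsilon\to0$ proves part 1.

### 6.2 The randomized mechanism

For $m=3$, a uniformly random outcome has guarantee $1/3>1/(\sqrt3+2)$. Let $m\ge4$ and $q=\lfloor\sqrt m\rfloor$.

> Draw a uniformly random $q$-element set $S\subseteq A$ and independent rate-one exponential variables $E_1,\dots,E_n$. Run the transformed greedy mechanism on $S$ with $\theta_i(t)=t/E_i$.

Each realization is tie-truthful with normal payments, by the proof of Theorem 2(1) with $\tau=\infty$ off $S$.

Fix a profile with $\mathrm{OPT}>0$ and an optimal outcome $o$. The rule is invariant under common scaling, so assume $\mathrm{SW}(o)=1$. Put
$$M(S)=\sum_i\max_{a\in S}v_i(a).$$

Condition on $S$, and suppose $M(S)>0$. By the standard property of competing exponential clocks, agent $i$ has the top score with probability $\max_{a\in S}v_i(a)/M(S)$. The outcome is then one of her favourites in $S$. So each $a\in S$ is chosen with probability $P_a\le\mathrm{SW}(a)/M(S)$, and by Cauchy–Schwarz,
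$$\mathbb E[\mathrm{SW}\mid S]=\sum_{a\in S}P_a\,\mathrm{SW}(a)\ge M(S)\sum_{a\in S}P_a^2\ge\frac{M(S)}q.\tag{6}$$
The bound $M(S)/q$ also holds trivially when $M(S)=0$.

Suppose $o\in S$, so that $M(S)\ge1$. An outcome other than $o$ is chosen only if the top agent has a favourite in $S\setminus\{o\}$. This has probability at most $M(S\setminus\{o\})/M(S)$. Hence
$$\mathbb E[\mathrm{SW}\mid S]\ge\big(1-M(S\setminus\{o\})\big)_+\qquad\text{if }o\in S.\tag{7}$$

We may generate $S$ as follows. Draw a uniform $q$-element subset $T$ of $A\setminus\{o\}$. With probability $1-q/m$, put $S=T$. Otherwise replace a uniformly random element of $T$ by $o$.

Use (6) in the first case and (7) in the second. Since $M$ is monotone under inclusion and $M+(1-M)_+\ge1$,
$$\mathbb E[\mathrm{SW}]\ge\mathbb E\Big[\Big(\frac1q-\frac1m\Big)M(T)+\frac qm\big(1-M(T)\big)_+\Big]\ge\min\Big\{\frac1q-\frac1m,\ \frac qm\Big\}\ge\frac{\sqrt m-1}m.$$
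For $m\ge4$ this is at least $1/(\sqrt m+2)$.

### 6.3 The bound for all universally truthful mechanisms

We hide a commonly liked outcome behind each agent's favourites. Similar instances appear in lower bounds on the distortion of voting rules [11].

Let $k=\lceil\sqrt{m/e}\,\rceil$ and $g=\lfloor(m-1)/k\rfloor\ge1$. Split the agents into $g$ groups, possibly empty, each of size at most $\lceil n/g\rceil$. Choose uniformly at random an outcome $o$ and disjoint $k$-element sets $J_1,\dots,J_g\subseteq A\setminus\{o\}$.

An agent $i$ in group $\ell$ has independent uniformly distributed values:

- $x_i\in(1,1+\varepsilon)$ for $o$;
- values in $(1+\varepsilon,1+2\varepsilon)$ on $J_\ell$;
- values in $(0,\varepsilon)$ elsewhere.

This distribution on profiles has a density. By Theorem 1 and Fubini, it suffices to bound the expected welfare of each fixed reserve–score rule.

Condition on $x$. Let $j$ maximize $\theta_j(x_j)$, and put $S=\{c:r(c)<\theta_j(x_j)\}$. These depend only on $x$, so they are independent of $o$ and the sets $J_\ell$. Let $J$ be the set assigned to $j$'s group.

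Suppose $o\notin B$ is chosen. Then $o$ has an eligible bid, so $o\in S$. Also $J\cap S=\emptyset$, because $j$'s bid on an outcome in $J\cap S$ would be eligible and would outscore every bid on $o$.

If $|S|=\rho\ge1$, then
$$\Pr[o\in S,\ J\cap S=\emptyset]=\frac\rho m\prod_{\ell=1}^k\Big(1-\frac{\rho-1}{m-\ell}\Big)_+\le\frac\rho m\,e^{-k(\rho-1)/m}\le\frac1m+\frac1{ek}.$$
The last step uses $ye^{-ky}\le1/(ek)$. If $S$ is empty, the probability is zero. Since $\Pr[o\in B]\le2/m$, the rule chooses $o$ with probability at most $3/m+1/(ek)$.

The welfare of $o$ lies between $n$ and $(1+\varepsilon)n$. Every other outcome has welfare at most $(1+2\varepsilon)\lceil n/g\rceil+n\varepsilon$. Letting $\varepsilon\to0$ and using $g\ge(m-k)/k$, we obtain
$$\gamma(n,m)\le\frac1n+\frac k{m-k}+\frac1{ek}+\frac3m=\frac1n+\frac2{\sqrt{em}}+O\Big(\frac1m\Big).$$
This proves Theorem 3. ∎
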